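# Jordan blocks of all exterior and symmetric powers in positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give explicit recursions for the Jordan form of a unipotent or nilpotent matrix on every exterior and symmetric power, in every characteristic $p>0$. For unipotent matrices this is the problem of decomposing the exterior and symmetric powers of modules for cyclic $p$-groups, previously solved for groups of order $p$ and for $p=2$. For nilpotent matrices it extends Korhonen's description of the squares in characteristic two to all powers and all primes.

## 1. Results

Let $k$ be a field of characteristic $p>0$, which we may take algebraically closed. A *module* is a finite-dimensional vector space with a nilpotent operator $T$. Put $V_r=k[T]/(T^r)$, so that $V_0=0$. There are two ways to extend $T$ to tensor products and to exterior and symmetric algebras.

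* **(U)** $1+T$ acts as an automorphism. This gives the modules for cyclic $p$-groups.
* **(N)** $T$ acts as a derivation. This is the Lie algebra action of a nilpotent matrix.

The problem is to decompose $\Lambda^jV_r$ and $S^jV_r$ into Jordan blocks.

### Previous work

In case (U), Almkvist and Fossum [AF] solved the problem for $r\le p$ in 1978. Kouwenhoven [Kou] found recursions for exterior powers when $r=p^e\pm1$. Hughes and Kemper [HK] treated $j<p$, and Shank and Wehlau [SW] treated $S^jV_{p+1}$. Symonds [Sy] reduced symmetric powers to exterior powers. Bryant and Johnson [BJ1] computed the Adams operations of degree prime to $p$ and recorded the general problem as open. For $p=2$, Gow and Laffey [GL] computed $\Lambda^2$, and Himstedt and Symonds [HS] gave a complete solution. To my knowledge the problem has remained open for every odd prime.

In case (N), the answer agrees with (U) for $j<p$ (see [Mc] and §6), but differs in general [F]. Korhonen [Kor] settled $j=p=2$.

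We solve (U) for all odd primes and (N) for all primes.

### Adams operations

Let $R$ be the Green ring, with $\mathbb Z$-basis $V_1=1,V_2,\dots$. Its multiplication is known [G1] and is the same in both cases [F]. For a power $q$ of $p$, let $R_q$ be the subring spanned by $V_1,\dots,V_q$.

For a power series $f$ with constant term $1$, define $N_n(f)$ by
$$tf'/f=\sum_{n\ge1}(-1)^{n-1}N_n(f)\,t^n .$$
Put $\Lambda_tV=\sum_j\Lambda^jV\,t^j$ and $S_tV=\sum_jS^jV\,t^j$. The Adams operations are the additive maps
$$\psi^n(V)=N_n(\Lambda_tV),\qquad \psi_S^n(V)=(-1)^{n-1}N_n(S_tV).$$
They determine all powers through Newton's formulas
$$j\,\Lambda^jV=\sum_{n=1}^j(-1)^{n-1}\psi^n(V)\,\Lambda^{j-n}V,\qquad j\,S^jV=\sum_{n=1}^j\psi_S^n(V)\,S^{j-n}V .$$

For $p\nmid n$, the map $\psi^n=\psi^n_S$ is the ring endomorphism sending each generator $\chi=V_{q+1}-V_{q-1}$ of $R$ to $g_n(\chi)$, where $g_n(z+z^{-1})=z^n+z^{-n}$. This is proved in [BJ1] for (U), and we transfer it to (N) in §6. The unknown case is $p\mid n$.

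### The theorems

Write each $r>1$ uniquely as
$$r=bq+s,\qquad q\in\{1,p,p^2,\dots\},\quad 1\le b\le p-1,\quad 1\le s\le q,$$
and put $\varepsilon=V_{pq}-V_{pq-1}$. Then $\varepsilon^2=1$, and $\varepsilon V_j=V_{pq}-V_{pq-j}$ for $1\le j\le pq$. For $1\le a,b\le p-1$ let
$$a*b=\{\,|a-b|+1,\ |a-b|+3,\ \dots,\ \min(a+b,\,2p-a-b)-1\,\},$$
and let $a*p=\varnothing$.

**Theorem 1.** *Let $p$ be odd and $n=pm$. In each of the cases (U) and (N) there are additive maps $\Psi^n_a:R\to R$, for $1\le a\le p-1$, such that $\Psi_1^n=\psi^n$, $\Psi^n_a(V_1)=a$, and for $r>1$*
$$\boxed{\;\Psi_a^n(V_r)=\varepsilon^{bn}\!\!\sum_{c\in a*(b+1)}\!\!\Psi^n_c(V_s)+\varepsilon^{(b-1)n}\sum_{c\in a*b}\Psi_c^n(V_{q-s})+p\,\varepsilon^{(a-1)n}\,\psi^m(V').\;}$$
*Here $\ell=\max(0,\,r-(p-a)q)$, and $V'=V_\ell$ in case (U), while $V'=V_1^{\oplus\ell}$ in case (N).*

Since $s<r$, $q-s<r$ and $m<n$, this determines every $\psi^n$. In case (U), Symonds's theorem then gives the symmetric powers (see [BJ2, §6] and §6 below):
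$$\psi_S^n(V_r)=\psi^n(V_{pq})-\varepsilon^n\psi^n(V_{pq-r})\qquad(p\text{ odd},\ q\le r\le pq).\tag{1}$$

**Theorem 2.** *In case (N), let $p$ be odd and $p\mid n$. Put $\Sigma_1=\psi_S^n$, $\Sigma_c=-\Psi^n_{p-c}$ for $2\le c\le p-1$, and $\Sigma_p=0$. Then $\psi^n_S(V_1)=1$, and for $r>1$*
$$\psi_S^n(V_r)=\varepsilon^{bn}\,\Sigma_{b+1}(V_s)+\varepsilon^{(b-1)n}\,\Sigma_b(V_{q-s})+p\min(r-q,\,q).$$

**Theorem 3.** *In case (N), let $p=2$ and let $n$ be even. Then $\psi_S^n(V)=\dim V$. Moreover $\psi^n(V)=\dim V$ if $4\mid n$, and $\psi^n(V)=\psi^2(V)$ otherwise.*

The remaining operation $\psi^2(V)=V^2-2\Lambda^2V$ is given by [Kor]: $\psi^2(V_{q+s})=\psi^2(V_{q-s})+2s\varepsilon$.

**Example.** Let $p=3$. Theorem 1 gives
$$\psi^3(V_6)=(V_9-V_8)\,\Psi_2^3(V_3)=3(V_9-V_8)(V_3-V_2)\,V',$$
with $V'=V_2$ in (U) and $V'=2V_1$ in (N). Newton's formula gives $3\Lambda^3V_6=\psi^3(V_6)+9V_6$. So $\Lambda^3V_6$ has blocks $8,6,6$ in case (U) and $7,7,6$ in case (N).

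**Consequences.** Counting the blocks of $S^jV$ gives the Hilbert series of $k[V]^G$ for every cyclic $p$-group $G$ and every $kG$-module $V$. By Pieri's rule, case (N) gives the Jordan type of the hyperplane class on the mod $p$ cohomology of every complex Grassmannian. The recursions also show that in case (N) all Adams operations have period $2p$ in $n$. In case (U), the minimal period of $\psi^n$ on $R_q$ is $2q$ for $q>1$ [BJ2].

**Method.** We restrict to the operator $T^q$ and regard the exterior algebra as a Hopf algebra in the stable category. There it is generated by primitives in degrees $1$ and $p$, and those of degree $p$ form the module $V'$ (§4). Passing to the Verlinde category then reduces $r$. This last step loses information, but §3 shows that Adams operations of degree divisible by $p$ can still be recovered.

## 2. Categories

In §§2–5, $p$ is odd.

### 2.1. The Verlinde category

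We use standard facts about $\mathrm{Ver}=\mathrm{Ver}_p$; see [O, EOV]. It is the category of tilting $SL_2$-modules modulo maps factoring through sums of indecomposable tilting modules of highest weight at least $p-1$. It is a semisimple symmetric tensor category with simple objects $L_c=S^{c-1}(k^2)$, $1\le c\le p-1$. We put $L_0=L_p=0$. For $1\le a<p$ and $1\le b\le p$,
$$L_a\otimes L_b=\bigoplus_{c\in a*b}L_c,\qquad \sum_{c\in a*b}c=ab-p\max(0,a+b-p).\tag{2}$$
The object $\Pi=L_{p-1}$ is invertible, its self-braiding is $-1$, and $\Pi\otimes L_c=L_{p-c}$. Hence
$$S^i(L_c\otimes X)\cong\Pi^i\otimes\Lambda^i(L_{p-c}\otimes X).\tag{3}$$
Powers of degree less than $p$ can be computed in $SL_2$-modules. Thus $\Lambda^cL_c=L_1$ and $\Lambda^iL_c=0$ for $c<i<p$. Likewise $S^{p-c}L_c=\Pi^{c-1}$ and $S^iL_c=0$ for $p-c<i<p$.

Define the *truncated exterior algebra* $\bar\Lambda X$ as the quotient of $\Lambda X$ by the ideal generated by the image of the antisymmetric tensors in $X^{\otimes p}$. For a vector space this is the usual exterior algebra.

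Antisymmetric tensors of mixed type in $(X\oplus Y)^{\otimes p}$ map to zero, since $p\mid\binom pi$ for $0<i<p$. Therefore $\bar\Lambda(X\oplus Y)=\bar\Lambda X\otimes\bar\Lambda Y$, and $\bar\Lambda X$ is a graded Hopf algebra, with the Koszul sign rule. We have
$$\bar\Lambda L_c=\bigoplus_{i=0}^{c}\Lambda^iL_c;$$
the truncation matters only for $c=p-1$. This algebra lives in degrees less than $p$, so its only primitives are in degree $1$. The same therefore holds for every $\bar\Lambda X$. In particular, the iterated coproduct identifies $\bar\Lambda^pX$ with the image of the antisymmetrizer on $X^{\otimes p}$.

**Lemma 4** (cf. [MM]). *Let $f:B\to A$ be a map of connected graded Hopf algebras in $\mathrm{Ver}$ that is injective on primitives. Then $f$ is injective. If also $B^N\ne0$ and $A^i=0$ for $i>N$, then $f$ is an isomorphism.*

*Proof.* The lowest nonzero component of $\ker f$ would be primitive. For the second claim, choose a graded section of $\pi:A\to Q=A/B^{>0}A$. Multiplication $B\otimes Q\to A$ is injective, because its composite with $(1\otimes\pi)\Delta$ is $f\otimes1$ plus terms that lower the degree in $Q$. So $B^N\otimes Q^i=0$ for $i>0$. Hence $Q^{>0}=0$ and $f$ is onto. ∎

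### 2.2. The stable category

A *$Z$-module* is a module whose operator, now written $y$, satisfies $y^p=0$. Thus $Z=C_p$ in (U) and $Z=\alpha_p$ in (N). Let $\mathcal S$ be the stable category of $Z$-modules. Its Heller shift is $\Omega=V_{p-1}\otimes-$, and $\Omega^2\cong\mathrm{id}$.

Restricting along $Z\subset\mathbb G_a\subset SL_2$ gives a symmetric monoidal functor $\sigma:\mathrm{Ver}\to\mathcal S$ with $\sigma L_c=V_c$. It is essentially surjective, so we may take the objects of $\mathcal S$ to be the $\sigma X$. The space $\mathrm{Hom}_{\mathcal S}(k,\sigma L_{j+1})$ is spanned by the highest weight vector $v_j$. By duality,
$$\mathrm{Hom}_{\mathcal S}(\sigma X,\sigma Y)=\bigoplus_{j=0}^{p-2}\mathrm{Hom}_{\mathrm{Ver}}(L_{j+1}\otimes X,Y),$$
where $f$ on the right corresponds to $\sigma f\circ(v_j\otimes1)$. We say that the $j$-th summand has *height* $j$.

The vector $v_i\otimes v_j$ spans the highest weight space of a tilting summand of highest weight $i+j$. That summand is either $L_{i+j+1}$ or projective over $Z$. So heights add under composition and tensor product. Taking the part of height $0$ is thus a symmetric monoidal functor $\varphi:\mathcal S\to\mathrm{Ver}$, and it reflects isomorphisms. This is the usual semisimplification functor; equivariant versions appear in [CF, H+].

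The morphisms of positive height form the radical of $\mathcal S$. They are generated by those of height $1$, since $v_j$ is an image of $v_1^{\otimes j}$. Hence the irreducible maps $V_{c+1}\to V_c$ and $V_c\to V_{c+1}$, for $1\le c\le p-2$, have nonzero components of height $1$. Endomorphisms of $V_c$ have only components of even height, so $y$ has height at least $2$ on every object.

For $E=\bar\Lambda$ or $E=S$, put $E(\sigma X)=\sigma(EX)$. The kernels and cokernels defining $E$ come from the symmetric groups and are split. So $E$ is functorial for all morphisms of $\mathcal S$ and has its usual universal property there. Each endomorphism $f$ of an object $P$ induces a derivation $\partial f$ of $EP$. The linear map $\partial$ preserves heights, brackets and $p$-th powers.

### 2.3. Keeping the operator

Fix a power $q$ of $p$. Let $\mathcal V_q$ be the category of objects of $\mathrm{Ver}$ with an operator $T$ satisfying $T^q=0$. Its indecomposables are the $L_c\otimes V_j$ with $j\le q$, and its split Grothendieck ring is $K(\mathrm{Ver})\otimes R_q$. We identify a module $V$ with $L_1\otimes V$.

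Let $\mathcal K$ be the category of pairs $(M,T)$, where $M\in\mathcal S$ and $T$ is an endomorphism such that $T^q$ has height at least $2$. It is a Krull–Schmidt category. Write $T=T_0+T_1+\cdots$ according to height.

In both categories $T$ acts on tensor products, and on $EP$, by rule (U) or (N). We write $E_tP=\sum_i[E^iP]\,t^i$. There are symmetric monoidal functors
$$\mathcal V_{pq}\xrightarrow{\ \Theta\ }\mathcal K\xrightarrow{\ \varphi\ }\mathcal V_q,$$
$$\Theta(L\otimes V)=(\sigma L\otimes V,\,1\otimes T),\qquad\varphi(M,T)=(\varphi M,T_0).$$
Here $V$ is a $Z$-module through $y=T^q$.

Let $r=bq+s$ with $0\le b<p$ and $1\le s\le q$. As a $Z$-module,
$$V_r=\bigoplus_{i=0}^{q-1}k[y]T^i=V_{b+1}^{\oplus s}\oplus V_b^{\oplus(q-s)}.\tag{4}$$
The operator $T$ maps each summand to the next by the identity, or by the projection $V_{b+1}\to V_b$ where the size drops. It maps the last summand to the first by multiplication by $y$; for $s<q$ this is the inclusion $V_b\to V_{b+1}$. Consequently
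$$\varphi\Theta V_r=(L_{b+1}\otimes V_s)\oplus(L_b\otimes V_{q-s}).\tag{5}$$
Also $\Theta V_{pq-1}=(\sigma\Pi,0)$, so $\Theta\varepsilon=-[\sigma\Pi]$.

## 3. Recovering Adams operations from the Verlinde category

The map $\varphi\Theta$ is not injective on $R_{pq}$. We first construct invariants that detect what it misses. Let $\mu_j(V)=\mathrm{Hom}(V_j,V)/\mathrm{rad}$ be the multiplicity space of $V_j$ in $V$.

Let $(M,T)\in\mathcal K$ and $0<j<q$. Write $M=\bigoplus_c\sigma L_c\otimes M_c$. Through $T_0$, each $M_c$ is a module over $k[T]/(T^q)$. Call an endomorphism $h$ of $M$ of height $1$ a *cocycle* if
$$\sum_{i=0}^{q-1}T_0^i\,h\,T_0^{q-1-i}=0.$$
By the definition of $\mathcal K$, the map $T_1$ is a cocycle.

Fix nonzero maps of height $1$ in both directions between $\sigma L_1$ and $\sigma L_2$. A cocycle $h$ then has a component $M_2\to M_1$, which defines a class in
$$\mathrm{Ext}^1_{k[T]/(T^q)}(M_2,M_1).$$
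Such a class is a stable map from the Heller shift of $M_2$ to $M_1$. Over $k[T]/(T^q)$ the Heller shift of $V_j$ is $V_{q-j}$. From this component and the opposite one we therefore obtain linear maps
$$\alpha(h):\mu_j(M_2)\to\mu_{q-j}(M_1),\qquad\beta(h):\mu_{q-j}(M_1)\to\mu_j(M_2).$$
They are linear in $h$, vanish on coboundaries, and are compatible with composing $h$ with maps of height $0$ that commute with $T_0$.

A morphism $f$ in $\mathcal K$ satisfies $f_0T_1-T_1f_0=T_0f_1-f_1T_0$, and the right side is a coboundary. So $\gamma=\beta(T_1)\alpha(T_1)$ is a natural endomorphism of $\mu_j(M_2)$. Let $U_j(M)$ be the Fitting summand on which $\gamma$ is invertible. Then $U_j$ is an additive functor on $\mathcal K$, and
$$\dim U_j(\Theta V_r)=\begin{cases}1&\text{if }r=q+j,\\0&\text{otherwise.}\end{cases}\tag{6}$$
Indeed, by (5), the spaces $\mu_j(M_2)$ and $\mu_{q-j}(M_1)$ are both nonzero only for $r=q+j$. In that case (4) shows that both extensions have middle term $V_q$, so $\alpha(T_1)$ and $\beta(T_1)$ are isomorphisms.

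**Lemma 5.** *Let $p\mid n$, and let $E$ be $\bar\Lambda$ or $S$.*

*(a) For $P\in\mathcal V_{pq}$, the class $N_n(E_tP)$ involves no $L_c\otimes V_j$ with $2\le c\le p-2$.*

*(b) For $P\in\mathcal K$ and $0<j<q$, the additive function $\dim U_j$ vanishes on $N_n(E_tP)$.*

*Proof.* In each case we must show that $\dim U$ vanishes on $N_n(E_tP)$ for an additive functor $U$. In (a) it is $U(M)=\mu_j(M_c)$, and in (b) it is $U_j$.

Let $W$ have basis $w_0,\dots,w_{p-1}$, with $T=0$, and give $w_i$ *weight* $i$. Let $J$ send $w_i$ to $w_{i+1}$, with $w_p=0$. Let $u$ send $w_{p-1}$ to $w_0$ and kill the other basis vectors. Then $(\mathrm{ad}\,J)^{p-1}u=1$.

Let $M$ be a homogeneous component of $E(P\otimes W)=(EP)^{\otimes p}$, and put $D=\partial(1\otimes J)$. Then $D$ commutes with $T$, raises weight by $1$, and satisfies $D^p=0$. Put
$$\mathrm{Tr}(h)=(\mathrm{ad}\,D)^{p-1}h=\sum_{i=0}^{p-1}D^ihD^{p-1-i}.$$
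Since $\partial$ preserves brackets,
$$\partial(f\otimes1)=\mathrm{Tr}\,\partial(f\otimes u).\tag{7}$$

We claim that $U(M)$ is free over $k[D]/(D^p)$. By Higman's criterion, it suffices to write its identity map in the form $\mathrm{Tr}(h)$.

(a) Apply $\sigma$, and let $e\in\mathfrak{sl}_2$ be the positive root vector. It is a natural endomorphism of $\sigma$ satisfying the Leibniz rule. By (7), on $\sigma M$ we have $e=\mathrm{Tr}(h)$, where $h=\partial(e\otimes u)$ commutes with $T$. For $2\le c\le p-2$, the element $e$ is nonzero in
$$\mathrm{End}_{\mathcal S}(V_c)=k[y]/(y^{\min(c,p-c)}).$$
Choose a linear functional on this space taking $e$ to $1$. Apply it to the diagonal block of the equation $e=\mathrm{Tr}(h)$ at $\sigma L_c\otimes M_c$. This gives $1_{M_c}=\mathrm{Tr}(h')$, with $h'$ commuting with $T$. Now apply $\mu_j$.

(b) We show that $T_1$ on $M$ is $\mathrm{Tr}(h)$ for a cocycle $h$. In case (N) take $h=\partial(T_1\otimes u)$. The cocycle condition is $(\mathrm{ad}\,T_0)^{q-1}h=0$, and it is inherited from $P$.

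In case (U) put $g=1+T_0$ and $f=T_1g^{-1}$ on $P$. The height $1$ part of the operator on $M$ is $\partial(f\otimes1)\,E(g\otimes1)$. Take $h=\partial(f\otimes u)\,E(g\otimes1)$. The cocycle condition on $P$ reads $\sum_{i<q}g^ifg^{-i}=0$, and it implies the cocycle condition for $h$.

In both cases $\gamma=\mathrm{Tr}\big(\beta(T_1)\alpha(h)\big)$. Since $\gamma$ commutes with $D$, we may project to $U_j(M)$ and multiply by $\gamma^{-1}$. This proves the claim.

Let $\zeta\in\mathbb C$ be a primitive $p$-th root of unity. The graded dimension of a free graded $k[D]/(D^p)$-module vanishes at $\zeta$. Hence $\dim U$ kills every coefficient of
$$F(t)=\prod_{i=0}^{p-1}E_{\zeta^it}P .$$
Replacing $P$ by direct sums of copies of $P$ shows that $\dim U$ kills the coefficients of all powers of $F$. It therefore kills those of
$$\log F=p\sum_{p\mid n}(-1)^{n-1}N_n(E_tP)\,t^n/n.\qquad∎$$

**Lemma 6.** *Let $p\mid n$ and $P\in\mathcal K$, and suppose $x\in R_{pq}$ satisfies $\Theta x=\pm N_n(E_tP)$. If $x'\in R_q+\varepsilon R_q$ satisfies $\varphi\Theta x'=\varphi\Theta x$ and $\dim x'=\dim x$, then $x'=x$.*

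*Proof.* Write $x-x'=\sum m_rV_r$. By Lemma 5(b) and (6), $x$ involves no $V_r$ with $q<r<2q$. Neither does $x'$, since $p\ge3$.

By (5), the equation $\varphi\Theta(x-x')=0$ says that
$$m_{cq}=0,\qquad m_{(c-1)q+j}+m_{(c+1)q-j}=0\qquad(1\le c<p,\ 0<j<q).$$
These equations carry the vanishing on the interval $(q,2q)$ to all $r<pq$. Comparing dimensions gives $m_{pq}=0$. ∎

### Definition of $\Psi_a^n$

The category $\mathrm{Ver}$ is $\mathbb Z/2$-graded, with $L_c$ of parity $c-1$. For a module $V$, the class $N_n(\bar\Lambda_t(L_a\otimes V))$ has parity $n(a-1)$. If $p\mid n$, Lemma 5(a) shows that it involves only $L_1$, which is even, and $\Pi$, which is odd. So we can define $\Psi_a^n(V)\in R$ by
$$N_n\big(\bar\Lambda_t(L_a\otimes V)\big)=(-\Pi)^{n(a-1)}\otimes\Psi_a^n(V).\tag{8}$$
The map $\Psi^n_a$ is additive and preserves each $R_q$, and $\Psi_1^n=\psi^n$.

Characters embed $K(\mathrm{Ver})$ in $\mathbb Z[z^{\pm1}]/(z^{p-1}+z^{p-3}+\dots+z^{1-p})$, where $z^p=-\Pi$. Thus
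$$N_n(\bar\Lambda_tL_a)=\sum_{i=0}^{a-1}z^{n(a-1-2i)}=a(-\Pi)^{n(a-1)}.$$
This gives $\Psi^n_a(V_1)=a$. Forgetting $T$ gives
$$\dim\Psi_a^n(V)=a\dim V.\tag{9}$$

## 4. The exterior algebra in the stable category

Fix $1\le a\le p-1$. We study the Hopf algebra
$$A(V)=\Theta\,\bar\Lambda(L_a\otimes V).$$
As a Hopf algebra in $\mathcal S$, it is a functor of the $Z$-module $V$. Its degree $1$ part is $X=\sigma L_a\otimes V$.

### 4.1. Degree $p$

We recall the standard structure of strict polynomial functors of degree $p$; see [G2, Ch. 6] and [X]. Put $Q_i=S^i\otimes\Lambda^{p-i}$. Let $K_i$ be the image of $Q_{i-1}\to Q_i$ in the exact Koszul complex, so that $K_p=S^p$.

* Let $H_i$ be the simple functor of highest weight $(i,1^{p-i})$, and let $H_0=0$. There are exact sequences $0\to H_i\to K_i\to H_{i-1}\to0$ for $1\le i\le p$. The functor $H_p$ is the Frobenius twist $V\mapsto V^{(1)}$.
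* For $1\le i<p$, the functor $Q_i$ is the projective cover and the injective hull of $H_i$. The functor $V\mapsto V^{\otimes p}$ is projective and injective.
* The principal block of $k\mathfrak S_p$ has simple modules $D_1,\dots,D_{p-1}$, and all other blocks are semisimple. The projective cover of $D_i$ is induced from $\mathrm{triv}\boxtimes\mathrm{sgn}$ on $\mathfrak S_i\times\mathfrak S_{p-i}$. The image of the norm map on $D_i\otimes V^{\otimes p}$ is $H_i(V)$.

Consider $\mathrm{sgn}\otimes L_a^{\otimes p}$ as an $\mathfrak S_p$-module in $\mathrm{Ver}$. The composition multiplicity of $D_i$ in it is the object $\Lambda^iL_a\otimes S^{p-i}L_a$. This is $\Pi^{a-1}$ for $i=a$, and zero otherwise. So its principal block component is $\Pi^{a-1}\otimes D_a$.

Since $\bar\Lambda^p$ is the image of the antisymmetrizer, the block decomposition gives a natural decomposition
$$A^p(V)=A_0(V)\oplus A'(V),\qquad A_0(V)=\sigma\Pi^{a-1}\otimes H_a(V).\tag{10}$$
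It has two properties.

**(i)** The iterated coproduct $A'(V)\to X^{\otimes p}$ is split injective, because the other blocks are semisimple.

**(ii)** The product $X^{\otimes p}\to A_0(V)$ and the iterated coproduct $A_0(V)\to X^{\otimes p}$ factor through sums of objects $\sigma L_c\otimes Q_a(V)$. This follows from the projectivity and injectivity of the tensor power functor.

**Lemma 7.** *Let $1\le b\le p$ and $d=a+b-p$, and regard $V_b$ as a $Z$-module. If $d\le0$, then $A_0(V_b)=0$. If $d>0$, then $Q_a(V_b)$ is projective, and in $\mathcal S$*
$$A_0(V_b)\cong V_d\ \text{ in (U)},\qquad A_0(V_b)\cong V_1^{\oplus d}\ \text{ in (N)}.$$
*In case (U), if $d>0$ and $b<p$, the projection $V_{b+1}\to V_b$ induces an isomorphism of the lines $\mathrm{Hom}_{\mathcal S}(A_0(-),k)$.*

*Proof.* Evaluate all functors on $V_b$. For $i\le p-b$ we have $Q_{i-1}=0$, so $K_i=H_i=0$. This settles $d\le0$.

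For $p-b<i<p$, the module $S^iV_b$ is projective, and hence so is $Q_i$. Also
$$K_{p-b+1}\cong Q_{p-b}\cong S^{p-b}V_b\cong\Omega^{b-1}k$$
in $\mathcal S$. The Koszul sequences now give $\Omega^{p-i}K_i\cong K_p\cong k$ for $p-b<i\le p$.

Put $Y_i=\Omega^{p-i}H_i$. Then $Y_{p-b}=0$ and $Y_a\cong A_0(V_b)$. Rotating the sequences $0\to H_i\to K_i\to H_{i-1}\to0$ gives distinguished triangles
$$Y_{i-1}\to Y_i\to k\to\Omega^{-1}Y_{i-1}\qquad(p-b<i\le p).$$
Realize these successively by extensions of modules. We obtain a chain
$$0=\tilde Y_{p-b}\subset\tilde Y_{p-b+1}\subset\dots\subset\tilde Y_p$$
with one-dimensional quotients, where $\tilde Y_i$ represents $Y_i$.

The module $\tilde Y_p$ is stably isomorphic to $H_p(V_b)=V_b^{(1)}$. Both have dimension $b$, so they are isomorphic. Thus $\tilde Y_a$ is a $d$-dimensional submodule of $V_b^{(1)}$. The Frobenius twist $V_b^{(1)}$ is $V_b$ in case (U) and is trivial in case (N). This identifies $A_0(V_b)$.

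For the last assertion, consider
$$Y_a\to\Omega^{p-a}K_a\cong S^pV_b\to S^pV_1=k.$$
This composite is compatible with the projection $V_{b+1}\to V_b$. Its last map is split by the orbit product of a generator of $V_b$, so it is a stable isomorphism. The composite is therefore represented by a surjection $V_d\to k$. Since $d<p$, it spans $\mathrm{Hom}_{\mathcal S}(V_d,k)$. The same holds for $V_{b+1}$, and the assertion follows. ∎

### 4.2. All degrees

**Proposition 8.** *For every $Z$-module $V$, the primitives of degree $p$ in $A(V)$ form a direct summand $P(V)$ of $A^p(V)$, contained in $A_0(V)$. Multiplication is an isomorphism of Hopf algebras in $\mathcal S$,*
$$\bar\Lambda(X)\otimes\bar\Lambda(P(V))\xrightarrow{\ \sim\ }A(V),\tag{11}$$
*where $P(V)$ has degree $p$. The functor $P$ is additive, and $P(V_b)=A_0(V_b)$.*

*Proof.* First let $V=V_b$, and put $d=\max(0,a+b-p)$. By Lemma 7, both maps in (ii) vanish in $\mathcal S$. In degrees $i<p$ the iterated coproduct $A^i\to X^{\otimes i}$ is split injective. Hence $A_0(V)$ is primitive.

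On the antisymmetric part of $X^{\otimes p}$, formed in $\mathcal S$, the product followed by the iterated coproduct is $p!=0$. By (i) and the vanishing of the component in $A_0(V)$, the product itself is zero there. The truncation relation for $A_0(V)$ holds as well, because it has degree $p^2$ and $A(V)$ vanishes above degree $ab<p^2$. So multiplication defines a map of Hopf algebras
$$\bar\Lambda(X)\otimes\bar\Lambda(A_0(V))\to A(V).$$

Apply $\varphi$. The resulting map is injective on primitives. By (2), the first factor has top degree $ab-pd$. By Lemma 7, the second has top degree $pd$. The source is therefore nonzero in degree $ab$. Lemma 4 shows that the map is an isomorphism in $\mathrm{Ver}$, and hence in $\mathcal S$.

For general $V$, use $A(V\oplus W)=A(V)\otimes A(W)$. This gives (11), with $P(V)$ the sum of the $A_0(V_b)$ over the blocks of $V$. By (11), $P(V)$ is the kernel of the reduced coproduct in degree $p$, so it is functorial. It preserves direct sums, so it is additive. ∎

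We now restore the operator $T$.

**Proposition 9.** *Let $r=bq+s$ and $V'$ be as in Theorem 1, and put $X=\Theta(L_a\otimes V_r)$. In $\mathcal K$ there is a graded isomorphism*
$$\Theta\,\bar\Lambda(L_a\otimes V_r)\cong\bar\Lambda(X)\otimes\Theta\Lambda(V'),$$
*where $V'$ has degree $p$.*

*Proof.* Put $V=V_r$ and $d=a+b-p$.

In case (N), $T$ acts on $A(V)$ as a derivation. In degree $p$ it is the coproduct $\Delta_{1,p-1}$, followed by $T\otimes1$ and the product. So it kills $P(V)$, and (11) is equivariant. By (4) and Lemma 7, $P(V)=\Theta(V_1^{\oplus\ell})$, as required.

In case (U), $1+T$ acts as a Hopf algebra automorphism, so (11) is again equivariant. By additivity, the operator on $P(V)$ is $P(T)$. If $d<0$, then $P(V)=0$ and $\ell=0$. Suppose $d\ge0$. Then $\ell=dq+s$, and as an object of $\mathcal S$,
$$P(V)=V_{d+1}^{\oplus s}\oplus V_d^{\oplus(q-s)}.\tag{12}$$

Each nonzero summand in (12) contributes a line to $\mathrm{Hom}_{\mathcal S}(P(V),k)$. By the description of $T$ after (4) and the last part of Lemma 7, $T$ links consecutive lines isomorphically. It is nilpotent, so it acts on this space as one Jordan block. Since $\mathrm{Hom}_{\mathcal S}(-,k)$ vanishes on no nonzero object, $P(V)$ is indecomposable in $\mathcal K$.

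By (10) and (11), $P(V)$ is a direct summand in $\mathcal K$ of
$$A_0(V)=\Theta\big(V_{pq-1}^{\otimes(a-1)}\otimes H_a(V)\big).$$
This is a sum of objects $\Theta V_j$ with $0<j<pq$. Each of these is indecomposable, because $\mathrm{Hom}_{\mathcal S}(k,V_j)$ is a $k[T]$-subquotient of $V_j$, hence a single Jordan block. By Krull–Schmidt, $P(V)\cong\Theta V_j$ for some $j$. By (4), the underlying object of $\mathcal S$ determines $j$. So (12) forces $j=\ell$.

Finally $\ell\le(p-1)q$, so $V_\ell$ has no projective $Z$-summand. Proposition 8 with $a=1$ then gives an equivariant isomorphism $\bar\Lambda(\Theta V_\ell)\cong\Theta\Lambda(V_\ell)$. ∎

## 5. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** Define $\Psi_a^n$ by (8). Only the recursion remains to be proved. Put
$$x=\varepsilon^{n(a-1)}\Psi_a^n(V_r)-p\,\psi^m(V').$$
Since $p$ is odd, $N_n(\Lambda_{t^p}V')=p\,\psi^m(V')$. Proposition 9 therefore gives $\Theta x=N_n(\bar\Lambda_tX)$. By (2) and (5),
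$$\varphi X=\bigoplus_{c\in a*(b+1)}L_c\otimes V_s\ \oplus\ \bigoplus_{c\in a*b}L_c\otimes V_{q-s}.$$
Modulo $2$, we have $c-1\equiv a+b-1$ in the first sum and $c-1\equiv a+b$ in the second. So (8) gives $\varphi\Theta x=\varphi\Theta x'$, where
$$x'=\varepsilon^{n(a+b-1)}\sum_{c\in a*(b+1)}\Psi^n_c(V_s)+\varepsilon^{n(a+b)}\sum_{c\in a*b}\Psi^n_c(V_{q-s})\ \in R_q+\varepsilon R_q .$$
By (2) and (9), both $x$ and $x'$ have dimension $ar-p\ell$. Lemma 6 gives $x=x'$. Multiplying by $\varepsilon^{n(a-1)}$ gives the recursion. ∎

**Proof of Theorem 2.** We are in case (N). First consider the $Z$-module $V_b$, with $2\le b\le p$ and generator $v$. We use Koszul complexes as in [AF].

If $p\nmid j$, then $S^jV_p$ is a summand of $V_p\otimes S^{j-1}V_p$, so it is projective. If $p\mid j$ and $j>0$, the Koszul complex of $V_p$ in degree $j$ has projective middle terms. It gives $S^jV_p\cong\Omega^{1-p}S^{j-p}V_p$ in $\mathcal S$, so $S^jV_p\cong k$ by induction.

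The Koszul resolution of $S^jV_b$ has terms $\Lambda^iV_{p-b}\otimes S^{j-i}V_p$. Only the term with $i$ equal to the remainder of $j$ modulo $p$ can be non-projective. Hence the stable isomorphism class of $S^jV_b$ depends only on $j$ modulo $p$.

The element $v^p$ is invariant and primitive. So there is a map of Hopf algebras in $\mathcal S$ from $\sigma S(L_b)\otimes k[v^p]$ to the ordinary symmetric algebra of the module $V_b$. The algebra $S(L_b)$ lives in degrees at most $p-b$, so the primitives of the source are $\sigma L_b$ and the $v^{p^i}$, $i\ge1$. Each $v^{p^i}$ splits off under $S(V_b)\to S(V_1)$. By Lemma 4, the map is injective after applying $\varphi$. It is an isomorphism in degrees less than $p$, and both sides have period $p$. So it is an isomorphism.

By (4), $V_r$ has $w=\min(r-q,q)$ nontrivial $Z$-blocks. The derivation $T$ kills all $p$-th powers. Tensoring the isomorphisms above therefore gives
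$$\Theta(S_tV_r)=S_t(\Theta V_r)\,(1-t^p)^{-w}.$$
Thus $x=\psi^n_S(V_r)-pw$ satisfies $\Theta x=(-1)^{n-1}N_n(S_t(\Theta V_r))$.

For $c\ge2$ we have $\Lambda(L_{p-c}\otimes V)=\bar\Lambda(L_{p-c}\otimes V)$. So (3) and (8) give
$$(-1)^{n-1}N_n\big(S_t(L_c\otimes V)\big)=(-\Pi)^{n(c-1)}\otimes\Sigma_c(V),$$
which also holds trivially for $c=1$ and $c=p$. By (5), the element
$$x'=\varepsilon^{bn}\Sigma_{b+1}(V_s)+\varepsilon^{(b-1)n}\Sigma_b(V_{q-s})$$
satisfies $\varphi\Theta x'=\varphi\Theta x$. We have $\dim\Sigma_1(V)=\dim V$, and $\dim\Sigma_c(V)=(c-p)\dim V$ for $c\ge2$. Hence $\dim x'=r-pw=\dim x$. Lemma 6 gives $x=x'$. ∎

## 6. The remaining cases

Let $I\subset R$ be the ideal spanned by the $V_r$ with $p\mid r$. Replacing $T$ by $T^p$ defines a restriction homomorphism $R\to R$ that commutes with exterior and symmetric powers. It sends $V_{pj}$ to $pV_j$, so it is injective on $I$. Thus *an identity in $R$ holds if it holds modulo $I$ and after restriction* (cf. [BJ2, Lemma 4.1]).

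**Proof of Theorem 3.** On modules with $T^{2q}=0$, put $y=T^q$ and $H(M)=\ker y/\mathrm{im}\,y$. By the Künneth formula, $H$ is a symmetric monoidal functor to modules with $T^q=0$. For $s\le q$ it sends $V_s$ to $V_s$ and $V_{q+s}$ to $V_{q-s}$.

Iterating gives a symmetric monoidal functor $\Phi$ to vector spaces. It kills even blocks and sends odd blocks to lines. Every non-isomorphism between odd blocks factors through a sum of even blocks. Hence, if $\Phi(f)$ is invertible, the source and target of $f$ agree modulo $I$.

If $M$ is an odd block, then $M\otimes M$ has exactly one odd block, since $\Phi$ is monoidal. This block is $V_1$, since $M$ is self-dual of odd dimension. So $M^2\equiv1\pmod I$.

Let $V=V_{q+s}$. As a $k[y]$-module it is the sum of a trivial module and $s$ free blocks, with generators $v_1,\dots,v_s$. Computing homology block by block gives
$$H(\Lambda V)=\Lambda(HV)\otimes\Lambda[v_1\wedge yv_1,\dots,v_s\wedge yv_s],$$
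$$H(SV)=S(HV)\otimes k[v_1^2,\dots,v_s^2].$$
The operator $T$ kills the displayed classes, because $T(v^2)=0$ and $T(v\wedge yv)=y(Tv\wedge v)$.

Now let $V=V_r$ and $h=\lfloor r/2\rfloor$. By induction, $\Phi(\Lambda V)$ is an exterior algebra on $\Phi V$ and $h$ generators of degree $2$. Likewise $\Phi(SV)$ is a polynomial algebra on $\Phi V$ and $h$ classes of squares.

It follows that $\Lambda^2V$ has exactly $h$ odd blocks $M_1,\dots,M_h$. Also there is a trivial submodule $C\subset S^2V$, spanned by $\lceil r/2\rceil$ squares, with $\Phi C=\Phi(S^2V)$. The multiplication maps
$$(k\oplus V)\otimes\bigotimes_{i=1}^h(k\oplus M_i)\to\Lambda V,\qquad(k\oplus V)\otimes S(C)\to SV$$
become isomorphisms under $\Phi$. So, modulo $I$,
$$\Lambda_tV\equiv(1+Vt)\prod_{i=1}^h(1+M_it^2),\qquad S_tV\equiv\frac{1+Vt}{(1-t^2)^{\lceil r/2\rceil}}.$$
Since $V^2\equiv r-2h$, this gives
$$\psi^{2m}(V)\equiv r-2h+2\sum_{i=1}^h(-M_i)^m,\qquad\psi_S^{2m}(V)\equiv r.$$
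As $M_i^2\equiv1$, the theorem holds modulo $I$. It holds after restriction by induction on the nilpotency order of $T$, the case $T=0$ being trivial. ∎

**Degrees prime to $p$ in case (N).** The change of variables below is the one used in [F, Mc]. Let $p\nmid n$. For $d\mid n$, let $Y_d(V)$ be the eigenspace of the cyclic shift on $V^{\otimes n}$ for a primitive $d$-th root of unity. With $\mu$ the Möbius function,
$$\psi^n(V)=\sum_{d\mid n}\mu(d)\,Y_d(V)=\psi_S^n(V).$$
These identities hold for strict polynomial functors, and hence in both cases. Indeed, all three expressions have the same character, and both tilting functors and injective functors are determined by their characters.

Now $V_r^{\otimes n}=k[x_1,\dots,x_n]/(x_1^r,\dots,x_n^r)$. Write $\prod_i(1+x_i)-1=\sum_ix_iu_i$, where each $u_i$ has constant term $1$. By averaging over the cyclic group, we may assume that the shift permutes the $u_i$ cyclically. Then $x_i\mapsto x_iu_i$ is an automorphism that commutes with the shift and carries the operator of (N) to that of (U). So $Y_d(V_r)$ has the same Jordan type in both cases, and the Adams operations agree.

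**Formula (1).** Symonds's periodicity theorem and [Sy, Corollary 3.11] state that, in case (U) and for $q\le r\le pq$,
$$S^jV_r\equiv(V_{pq-1})^i\,\Lambda^iV_{pq-r}\pmod I,$$
where $i$ is the remainder of $j$ modulo $pq$. Thus $S_tV_r\equiv\Lambda_{-\varepsilon t}(V_{pq-r})/(1-t^{pq})$. Also $\Lambda_tV_{pq}\equiv1+t^{pq}$ [BJ2, §4]. This gives (1) modulo $I$.

For $q>1$, restriction sends $V_r$ to a sum of $p$ blocks $V_{r_i}$ with $q/p\le r_i\le q$. It sends $V_{pq-r}$ to $\sum_iV_{q-r_i}$, and $\varepsilon$ to $V_q-V_{q-1}$. So (1) holds after restriction, by induction on $q$. For $q=1$, the restricted identity is the equality of dimensions. This proves (1).
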